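\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oc}{{!}}
\newcommand{\past}{\blacklozenge}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\preccurlyeq_1}
\newcommand{\wK}{\mathbf{wK4}}

\title{Adjoints Conservatively Added:\\ Tense and Coimplication over All\\ Transitive and Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that coimplication can be added conservatively to every intermediate logic, and that the minimal tense extension of every weakly transitive modal logic, hence of every normal extension of $\mathbf{K4}$ or $\mathbf{S4}$, is conservative. Neither canonicity nor Kripke completeness is assumed. Moreover, all these logics are strongly complete for discrete general frames closed under the backward-looking operation. In particular, every weakly transitive modal logic is the logic of a class of atomic and completely additive algebras. In the hierarchy of $n$-transitive logics, weak transitivity is the exact threshold. The proofs adjoin the missing elements one at a time to the kernel of an exponential, a notion also used in the multi-type analysis of linear logic. They also give a conservativity theorem for all axiomatic extensions of linear logic.

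\noindent{\em 2020 Math.~Subj.~Class.} 03B45, 03B55, 03G25, 06D20.
\end{abstract}

\tableofcontents

\section{Introduction}

Intuitionistic logic has a connective for the right adjoint of conjunction, but none for the left adjoint of disjunction. Likewise, the basic modal language has no connective for the left adjoint of $\Box$. Semantically, the missing connectives look backwards along the accessibility relation. Proof-theoretically, they are what a display calculus needs in order to move structures across the turnstile \cite{Belnap}. They are governed by the following two-way rules:
\[
\varphi-\psi\vdash\chi\ \text{ iff }\ \varphi\vdash\psi\vee\chi
\qquad\qquad
\past\varphi\vdash\psi\ \text{ iff }\ \varphi\vdash\Box\psi.
\]
Adding the {\em coimplication} $-$ to an intermediate logic gives its {\em bi-intuitionistic extension} \cite{Rauszer,Wolter98}. Adding $\past$ to a normal modal logic gives its {\em minimal tense extension} \cite{Wolter97}.

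However, in the larger language the axioms of a logic $L$ have more substitution instances, and these might yield new theorems in the old language. This cannot happen if $L$ is Kripke complete, but it does happen for some modal logics \cite{Wolter93,HL}. The known examples are not extensions of $\mathbf{K4}$. This leaves two questions, which go back to Wolter's work on these extensions \cite{Wolter93,Wolter97,Wolter98} and to the classification of modal incompleteness in \cite{LitakThesis,HL}. To our knowledge, both have remained open.
\begin{enumerate}
\item[Q1.] Is the minimal tense extension of every transitive modal logic conservative? Is every such logic at least complete for completely additive algebras, or for atomic ones?
\item[Q2.] Is the bi-intuitionistic extension of every intermediate logic conservative?
\end{enumerate}
The difficulty is that adjoints are usually obtained by passing to a completion, and completions need not preserve the axioms. There are Kripke incomplete intermediate logics \cite{Shehtman}, and there are extensions of $\mathbf{S4}$ which are not the logic of any class of complete algebras \cite{Fine74,Litak04}.

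In this paper, both questions are answered in the affirmative, and in a stronger form. Every Heyting algebra embeds into a bi-Heyting algebra, and every weakly transitive modal algebra embeds into an atomic algebra in which $\Box$ has a left adjoint. In both cases the larger algebra satisfies {\em the same universal sentences} as the given one (Corollary \ref{cor:coimp} and Theorem \ref{thm:main}). Conservativity follows, together with strong completeness for discrete general frames (Theorems \ref{thm:completeness} and \ref{thm:conservativity}).

The method is stated in terms borrowed from the analysis of linear logic by Greco and Palmigiano \cite{GP}. They split the exponential $\oc$ into a pair of adjoint maps through its range, the {\em kernel}, and treat the kernel as a type of its own, in which weakening and contraction are unrestricted. We use the kernel as the place where new elements are adjoined. A new element $\eps$ of kernel type acts as a freely reusable hypothesis, and under this hypothesis $\eps$ is indistinguishable from truth. Hence adjoining $\eps$ creates nothing new {\em below} $\eps$. This is what is needed to make $\eps$ the least solution of an inequality, and the values of left adjoints are such least solutions.

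\paragraph{Structure of the paper.} Section \ref{sec:precursors} reviews the earlier work on which the argument draws. Section \ref{sec:environment} introduces the algebraic environment and proves the embedding theorems. Section \ref{sec:calculi} presents the expanded logics, and Section \ref{sec:properties} establishes soundness, completeness and conservativity, and shows that the modal hypothesis is sharp. Section \ref{sec:further} applies the construction to other connectives defined as least solutions. Conclusions are drawn in Section \ref{sec:conclusions}. The model theory which we use is collected in Appendix \ref{app}.

\section{Precursors of the kernel approach to conservativity}\label{sec:precursors}

The standard proof that adjoints are conservative embeds each algebra of a logic into its canonical extension, where all the required adjoints exist. This is the proof given in \cite{GP}. It applies when the axioms are canonical, and a variant applies to every Kripke complete logic. We keep the notion of kernel from \cite{GP}, and replace the canonical extension by a construction which preserves arbitrary axioms.

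On the negative side, van Benthem \cite{vB} exhibited a modal logic whose Kripke incompleteness has a very elementary proof. Wolter \cite{Wolter93} showed that minimal tense extensions need not be conservative, and Venema \cite{Venema} constructed a nontrivial variety of Boolean algebras with operators all of whose members are atomless. Litak \cite{LitakThesis} organized such phenomena around four properties of algebras: lattice completeness ($\mathcal{C}$), atomicity ($\mathcal{A}$), complete additivity ($\mathcal{V}$), and existence of the tense adjoint ($\mathcal{T}$). Holliday and Litak \cite{HL} proved that van Benthem's logic and the bimodal provability logic $\mathbf{GLB}$ are incomplete even for completely additive algebras. Above $\mathbf{S4}$, incompleteness for $\mathcal{C}$ was established in \cite{Litak04}.

The closest positive result known to us concerns a different connective. A.~V.~Kuznetsov \cite{Kuznetsov} proved that the modality of the proof-intuitionistic logic $\mathbf{KM}$ can be added conservatively to every intermediate logic. Jibladze and E.~Kuznetsov \cite{JK} gave an algebraic proof, in which the values of this modality are adjoined one at a time inside the given variety. Our construction follows the same one-step pattern, and recovers Kuznetsov's theorem in Section \ref{sec:further}. It uses only a general property of exponentials, and it performs each step inside an elementary extension, so that the results of the earlier steps are preserved automatically.

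The other ingredients are classical. The passage from an interior algebra to the Heyting algebra of its open elements is due to McKinsey and Tarski \cite{MT}, and the presentation of $\oc$ by an adjunction between two types is central in Benton's work \cite{Benton}. The fact that open elements determine congruences belongs to the theory of equationally definable principal congruences \cite{BKP}. Our construction of atoms uses an algebraic form of Fine's technique of maximal points \cite{FineK4}.

\section{Multi-type semantic environment}\label{sec:environment}

We first isolate the property of kernels on which the argument depends, and use it to adjoin least elements. We then specialize to modal algebras, where two further steps provide adjoints and atoms. We write $\A\ext\B$, and call $\B$ an {\em existential extension} of $\A$, if $\A$ is a subalgebra of $\B$ and every universal sentence with parameters in $\A$ which holds in $\A$ also holds in $\B$. In this case $\A$ and $\B$ satisfy the same identities and quasi-identities. The basic properties of $\ext$ are listed in Appendix \ref{app}.

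\subsection{Algebras with exponentials and their kernels}

\begin{definition}\label{def:exp}
Let $\A$ be an algebra of any signature, let $\oc x$ and $x\otimes y$ be terms, and let $1$ be a closed term. Put $K_\A:=\{\oc a\mid a\in\A\}$. These terms form an {\em exponential} on $\A$ if:
\begin{enumerate}
\item[K1.] $\oc\oc a=\oc a$ for every $a\in\A$;
\item[K2.] $K_\A$ contains $1$ and is closed under $\otimes$, and $(K_\A,\otimes,1)$ is a commutative idempotent monoid;
\item[K3.] $\alpha\otimes\oc t(\bar a,\alpha)=\alpha\otimes\oc t(\bar a,1)$ for every term $t(\bar x,y)$, all $\bar a\in\A$ and all $\alpha\in K_\A$.
\end{enumerate}
The set $K_\A$ is the {\em kernel} of $\A$, and its elements are {\em open}. It is ordered by $\alpha\leq\beta$ iff $\alpha\otimes\beta=\alpha$, so that $\otimes$ is its meet and $1$ is its top.
\end{definition}

Thus $\oc=e\circ\iota$, where $\iota:\A\twoheadrightarrow K_\A$ is $a\mapsto\oc a$ and $e:K_\A\hookrightarrow\A$ is the inclusion. By K1, the kernel is defined by the equation $\oc x=x$. Hence K1--K3 amount to a set of identities, and they hold throughout the variety generated by $\A$.

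We will use three kinds of algebras. The first are Heyting algebras. The second are modal algebras, that is, Boolean algebras with an operation $\Box$ preserving $\wedge$ and $1$. We put
\[
\Diamond a:=\neg\Box\neg a,\qquad \Box^+a:=a\wedge\Box a,\qquad \Diamond^+a:=a\vee\Diamond a.
\]
A modal algebra is {\em weakly transitive} if $\Box^+a\leq\Box\Box a$ for all $a$. These are the algebras of the logic $\wK$, which is contained in $\mathbf{K4}$.

The third are {\em linear algebras with storage} \cite{Troelstra,GP}. Such an algebra is a bounded lattice with top $\top$, carrying a commutative monoid $(\otimes,1)$ with residual $\multimap$, and a monotone operation $\oc$ such that
\[
\oc a\leq a,\qquad \oc a\leq\oc\oc a,\qquad \oc a\otimes\oc b=\oc(a\wedge b),\qquad \oc\top=1.
\]
Further constants are allowed. This covers classical linear logic, where the remaining connectives are defined by duality.

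\begin{proposition}\label{prop:examples}
The following terms form an exponential:
\begin{enumerate}
\item $x$, $x\wedge y$ and $1$, on any Heyting algebra;
\item $\Box^+x$, $x\wedge y$ and $1$, on any weakly transitive modal algebra;
\item $\oc x$, $x\otimes y$ and $1$, on any linear algebra with storage.
\end{enumerate}
In each case the order of the kernel is the restriction of the lattice order. In case 2, for every open $\alpha$, every term $t$ and all $\bar a,b,c$,
\begin{equation}\label{eq:local}
\alpha\wedge b=\alpha\wedge c\quad\text{implies}\quad\alpha\wedge t(\bar a,b)=\alpha\wedge t(\bar a,c).
\end{equation}
\end{proposition}
\begin{proof}
To verify K3, it suffices to find for each open $\alpha$ a congruence $\theta$ such that $\alpha\mathrel\theta 1$, and such that $\beta\mathrel\theta\gamma$ implies $\alpha\otimes\beta=\alpha\otimes\gamma$ for open $\beta,\gamma$.

As to item 1, K1 and K2 are trivial, and $\alpha\wedge a=\alpha\wedge b$ defines such a congruence.

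As to item 2, $\Box^+$ preserves $\wedge$ and $1$, and $\Box^+\Box^+a=a\wedge\Box a\wedge\Box\Box a=\Box^+a$. This gives K1 and K2. An element $\alpha$ is open iff $\alpha\leq\Box\alpha$, and then
\[
\alpha\wedge\Box a=\alpha\wedge\Box\alpha\wedge\Box a=\alpha\wedge\Box(\alpha\wedge a).
\]
So the Boolean congruence defined by $\alpha\wedge a=\alpha\wedge b$ is compatible with $\Box$. This proves \eqref{eq:local} and K3.

As to item 3, K1 and K2 follow from the displayed axioms, and every open element is below $1$. So for open $\alpha,\beta$, we have $\alpha\otimes\beta=\alpha$ iff $\alpha\leq\beta$ in the lattice. Let $a\mathrel\theta b$ iff $\alpha\otimes a\leq b$ and $\alpha\otimes b\leq a$. Since $\alpha\leq 1$ and $\alpha\otimes\alpha=\alpha$, this is an equivalence relation, $\alpha\mathrel\theta1$, and $a\mathrel\theta b$ implies $\alpha\otimes a=\alpha\otimes b$. If $\alpha\otimes a\leq b$, then for every $c$,
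\begin{align*}
\alpha\otimes(a\wedge c)&\leq b\wedge c, &\alpha\otimes(a\vee c)&\leq b\vee c, &\alpha\otimes(a\otimes c)&\leq b\otimes c,\\
\alpha\otimes(c\multimap a)&\leq c\multimap b, &\alpha\otimes(b\multimap c)&\leq a\multimap c, &\alpha\otimes\oc a&\leq\oc b.
\end{align*}
The last inequality holds because $\alpha\otimes\oc a$ is open and below $b$. Hence $\theta$ is a congruence.
\end{proof}

\subsection{Adjoining least elements to the kernel}

If $\A$ is a subalgebra of $\A^*$ and $u\in\A^*$, we let $\A[u]$ denote the subalgebra generated by $\A$ and $u$. The next lemma says that an open generator adds no open elements below itself, apart from its meets with the old ones.

\begin{lemma}\label{lem:below}
Let $\A^*$ be an algebra with an exponential, let $\A$ be a subalgebra, and let $\eps\in K_{\A^*}$. For every open $\beta\in\A[\eps]$ there is $\gamma\in K_\A$ such that $\eps\otimes\beta=\eps\otimes\gamma$.
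\end{lemma}
\begin{proof}
Write $\beta=t(\bar a,\eps)$ with $\bar a\in\A$, and put $\gamma:=\oc t(\bar a,1)$. Since $\beta=\oc\beta$, the claim is an instance of K3.
\end{proof}

\begin{definition}
Let $\A$ be an algebra with an exponential. A {\em definable subsemilattice} of $K_\A$ is a nonempty set of the form
\[
P(\A)=\{\alpha\in K_\A\mid\A\models\varphi(\alpha)\}
\]
which is closed under $\otimes$, where $\varphi$ is a quantifier-free formula with parameters in $\A$. For any extension $\B$ of $\A$, we let $P(\B)$ be the subset of $K_\B$ defined by the same formula. We say that $\A$ {\em has definable minima} if every definable subsemilattice of $K_\A$ has a least element.
\end{definition}

\begin{proposition}\label{prop:onestep}
If $P(\A)$ is a definable subsemilattice of $K_\A$, then there is $\B$ such that $\A\ext\B$ and $P(\B)$ has a least element.
\end{proposition}
\begin{proof}
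Consider the following conditions on $y$:
\[
\oc y=y,\qquad\varphi(y),\qquad y\leq\alpha\quad\text{for each }\alpha\in P(\A).
\]
Any finitely many of them hold at some element of $P(\A)$, since this set is nonempty and closed under meets. By Fact \ref{fact}.1, they all hold at an element $\eps$ of an elementary extension $\A^*$ of $\A$. Put $\B:=\A[\eps]$. Then $\A\ext\B$ by Fact \ref{fact}.2, and $\eps\in P(\B)$ since $\varphi$ is quantifier-free.

Let $\beta\in P(\B)$. By Lemma \ref{lem:below}, $\eps\otimes\beta=\eps\otimes\gamma$ for some $\gamma\in K_\A$. By elementarity, $P(\A^*)$ is closed under $\otimes$. Hence $\eps\otimes\beta$ is an element of $P(\A^*)$ below $\gamma$. By elementarity again, some $\alpha\in P(\A)$ is below $\gamma$. Therefore $\eps\leq\alpha\leq\gamma$, and
\[
\eps=\eps\otimes\gamma=\eps\otimes\beta\leq\beta.\qedhere
\]
\end{proof}

The element $\eps$ need not be least in $P(\A^*)$. It becomes least when $\A^*$ is cut down to $\A[\eps]$. From then on, its being least is a universal statement, and so it survives all further existential extensions.

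\begin{example}
Order $\N\cup\{x\}$ by putting $x$ below the even numbers, with no other strict inequalities. Let $\A$ be the Heyting algebra consisting of the finite subsets of $\N$ and the cofinite upsets. No member of $\A$ is least among those containing $x$. In an ultrapower of $\A$, take for $\eps$ the set consisting of $x$, all even numbers, and all odd numbers beyond some infinite bound. Smaller sets containing $x$ exist in the ultrapower, but none of them belongs to $\A[\eps]$.
\end{example}

\begin{theorem}\label{thm:minima}
Every algebra with an exponential has an existential extension which has definable minima.
\end{theorem}
\begin{proof}
For each quantifier-free $\varphi(\bar x,z)$, let $\rho_\varphi(\bar x,y)$ say: if the set of open $z$ satisfying $\varphi(\bar x,z)$ is nonempty and closed under $\otimes$, then $y$ is its least element. This is a Boolean combination of universal formulas. By Proposition \ref{prop:onestep}, Lemma \ref{lem:iteration} applies to these formulas and the variety generated by the given algebra.
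\end{proof}

\begin{corollary}\label{cor:coimp}\
\begin{enumerate}
\item Every Heyting algebra has an existential extension which is bi-Heyting: for all $a,b$ there is a least $c$ such that $a\leq b\vee c$.
\item Every linear algebra with storage has an existential extension in which, for all open $\alpha,\beta$, there is a least open $\gamma$ such that $\alpha\leq\beta\vee\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:minima}, it suffices to check that the sets in question are definable subsemilattices. Both contain $1$. The first is closed under $\wedge$ by distributivity. For the second, let $\alpha\leq\beta\vee\gamma$ and $\alpha\leq\beta\vee\delta$. Since $\otimes$ distributes over $\vee$ and open elements are below $1$,
\[
\alpha=\alpha\otimes\alpha\leq(\beta\vee\gamma)\otimes(\beta\vee\delta)\leq\beta\vee(\gamma\otimes\delta).\qedhere
\]
\end{proof}

\subsection{Adjoints in weakly transitive algebras}

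A left adjoint of $\Box$ assigns to each $a$ the least $u$ such that $a\leq\Box u$. In a weakly transitive algebra this element need not be open. We therefore proceed in two steps. First we provide the value at $a$ of a left adjoint of the inclusion $e$ of the kernel, which determines $u$ outside $a$. Then we determine $u$ inside $a$.

\begin{proposition}\label{prop:adjoint}
For every weakly transitive $\A$ and every $a\in\A$, there is $\B$ such that $\A\ext\B$ and $\{w\in\B\mid a\leq\Box w\}$ has a least element.
\end{proposition}
\begin{proof}
The open elements above $a$ form a definable subsemilattice. By Proposition \ref{prop:onestep} and the transitivity of $\ext$, we can assume that $\A$ contains a least open element $a^\uparrow$ above $a$. Then the following universal statement holds in $\A$, and hence in all its existential extensions:
\begin{equation}\label{eq:up}
\text{for every }w,\quad a\leq\Box^+w\ \text{ implies }\ a^\uparrow\leq w.
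\end{equation}
The set $F:=\{c\in\A\mid a\leq\Box c\}$ contains $1$ and is closed under $\wedge$. By Fact \ref{fact}.1, some elementary extension of $\A$ has an element $u$ such that
\[
a\leq\Box u\qquad\text{and}\qquad u\leq c\quad\text{for every }c\in F.
\]
Put $\B:=\A[u]$, so that $\A\ext\B$. Let $w\in\B$ satisfy $a\leq\Box w$. We show that $u\wedge\neg a\leq w$ and $u\wedge a\leq w$.

Since $a\leq a^\uparrow\leq\Box a^\uparrow$, we have $a^\uparrow\in F$, and so $u\leq a^\uparrow$. Moreover, $a\leq\Box^+(w\vee a)$, so $a^\uparrow\leq w\vee a$ by \eqref{eq:up}. Hence $u\wedge\neg a\leq w$.

Now write $w=t(\bar b,u)$ with $\bar b\in\A$, and put $c:=t(\bar b,1)\in\A$. The element $\alpha:=\Box^+u$ is open and $\alpha\wedge u=\alpha\wedge1$. So $\alpha\wedge w=\alpha\wedge c$ by \eqref{eq:local}. Since $a\leq\Box u$, we have $u\wedge a\leq\alpha$, and therefore
\begin{equation}\label{eq:inside}
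u\wedge a\wedge w=u\wedge a\wedge c.
\end{equation}
In particular $u\wedge w\leq c\vee\neg a$, which gives
\[
a\leq\Box u\wedge\Box w=\Box(u\wedge w)\leq\Box(c\vee\neg a).
\]
Thus $c\vee\neg a\in F$. It follows that $u\leq c\vee\neg a$, that is, $u\wedge a\leq c$. By \eqref{eq:inside}, $u\wedge a\leq w$.
\end{proof}

\subsection{Atoms in weakly transitive algebras}

Atoms are also obtained in two steps. An open generator isolates a maximal cluster, and a further generator isolates one point of that cluster. Note that $\Diamond^+$ is a closure operator in any weakly transitive algebra.

\begin{definition}An element $d$ of a weakly transitive algebra is a {\em cluster} if $d\neq0$ and $d\leq\Diamond^+w$ whenever $0\neq w\leq d$.
\end{definition}

\begin{lemma}\label{lem:cluster}
For every weakly transitive $\A$ and every nonzero $a\in\A$, some existential extension of $\A$ has a cluster below $a$.
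\end{lemma}
\begin{proof}
By Zorn's lemma, there is a filter $F$ of $K_\A$ which is maximal with the property that $a\wedge\alpha\neq0$ for all $\alpha\in F$. By Fact \ref{fact}.1, some elementary extension of $\A$ has an open element $\eps$ such that $a\wedge\eps\neq0$ and $\eps\leq\alpha$ for all $\alpha\in F$. We claim that $d:=a\wedge\eps$ is a cluster of $\A[\eps]$.

Let $w\in\A[\eps]$ with $0\neq w\leq d$. By \eqref{eq:local}, $w=\eps\wedge w=\eps\wedge c$ for some $c\in\A$. The open element $\beta:=\Box^+\neg c$ is not in $F$, since otherwise $\eps\leq\neg c$ and $w=0$. By the maximality of $F$, there is $\alpha\in F$ such that $a\wedge\alpha\wedge\beta=0$, that is, $a\wedge\alpha\leq\Diamond^+c$. Using \eqref{eq:local} once more,
\[
d\leq\eps\wedge\Diamond^+c=\eps\wedge\Diamond^+(\eps\wedge c)\leq\Diamond^+w.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:atom}
For every weakly transitive $\A$ and every nonzero $a\in\A$, some existential extension of $\A$ has an atom below $a$.
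\end{proposition}
\begin{proof}
By Lemma \ref{lem:cluster}, we can assume that $\A$ has a cluster $d\leq a$. Let $U$ be an ultrafilter of $\A$ containing $d$. By Fact \ref{fact}.1, some elementary extension $\A^*$ has a nonzero element $g$ below all members of $U$. Let
\[
B:=\{(b\wedge g)\vee(c\wedge\neg g)\mid b,c\in\A\}
\]
be the {\em Boolean} subalgebra generated by $\A$ and $g$. Since $b\wedge g\in\{0,g\}$ for all $b\in\A$, the element $g$ is an atom of $B$, and $g\leq d\leq a$. By Fact \ref{fact}.2, it remains to show that $B$ is closed under $\Diamond$.

Let $x=(b\wedge g)\vee(c\wedge\neg g)\in B$. Then $x\wedge\neg d=c\wedge\neg d\in\A$, because $g\leq d$. Since $\Diamond$ preserves finite joins, it suffices to show that $\Diamond w\in B$ whenever $w\in B$ and $0\neq w\leq d$.

By elementarity, $d$ is a cluster of $\A^*$. Hence $w\leq d\leq\Diamond^+w$, so $\Diamond^+w=\Diamond^+d$, and
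\[
\Diamond w\wedge\neg w=\Diamond^+d\wedge\neg w\in B.
\]
Next, let $v:=w\wedge\Diamond w$ and $v':=w\wedge\neg\Diamond w$, computed in $\A^*$. If $v\neq0$, then $v'\leq d\leq v\vee\Diamond v\leq\Diamond w$, which forces $v'=0$. So $v\in\{0,w\}\subseteq B$. Therefore $\Diamond w=(\Diamond w\wedge\neg w)\vee v\in B$.
\end{proof}

\subsection{Discrete extensions of modal algebras and of their kernels}

We can now carry out all the preceding steps simultaneously.

\begin{theorem}\label{thm:main}
Every weakly transitive modal algebra has an existential extension $\B$ such that:
\begin{enumerate}
\item $\Box$ has a left adjoint $\past$ in $\B$, and hence $\Diamond$ preserves all existing joins;
\item $\B$ is atomic;
\item $\B$ has definable minima.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:iteration} to the variety of weakly transitive algebras, with the formulas $\rho_\varphi$ from the proof of Theorem \ref{thm:minima} and the two universal formulas
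\begin{gather*}
x\leq\Box y\ \text{ and }\ \forall z\,(x\leq\Box z\Rightarrow y\leq z),\\
x=0\ \text{ or }\ \big(0\neq y\leq x\ \text{ and }\ \forall z\,(y\leq z\text{ or }y\leq\neg z)\big).
\end{gather*}
The hypothesis of the lemma holds by Propositions \ref{prop:onestep}, \ref{prop:adjoint} and \ref{prop:atom}. Finally, $\Diamond$ has the right adjoint $b\mapsto\neg\past\neg b$, and so it preserves all existing joins.
\end{proof}

\begin{definition}\label{def:frames}\
\begin{enumerate}
\item A {\em two-way discrete frame} is a triple $(W,R,\mathcal{S})$, where $R\subseteq W\times W$ and $\mathcal{S}$ is a field of subsets of $W$ which contains all singletons and is closed under $X\mapsto R^{-1}[X]$ and $X\mapsto R[X]$. Its modal algebra is $\mathcal{S}$, with $\Diamond X:=R^{-1}[X]$.
\item An {\em intuitionistic two-way discrete frame} is a triple $(W,\leq,\mathcal{H})$, where $(W,\leq)$ is a poset and $\mathcal{H}$ is a bounded lattice of upsets which contains ${\uparrow}x$ and $W\setminus{\downarrow}x$ for each $x\in W$, and is closed under
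\[
U\to V:=W\setminus{\downarrow}(U\setminus V)\qquad\text{and}\qquad U-V:={\uparrow}(U\setminus V).
\]
Its Heyting algebra is $\mathcal{H}$.
\end{enumerate}
Valuations on these frames take their values in $\mathcal{S}$ and $\mathcal{H}$ respectively.
\end{definition}

\begin{corollary}\label{cor:frames}\
\begin{enumerate}
\item Every weakly transitive modal algebra has an existential extension which is isomorphic to the algebra of a two-way discrete frame.
\item Every Heyting algebra has an existential extension which is isomorphic to the algebra of an intuitionistic two-way discrete frame.
\end{enumerate}
\end{corollary}
\begin{proof}
As to item 1, take $\B$ as in Theorem \ref{thm:main}. Let $W$ be its set of atoms, and let $xRy$ iff $x\leq\Diamond y$. The map $b\mapsto\{x\in W\mid x\leq b\}$ is a Boolean embedding, and its range $\mathcal{S}$ contains all singletons. By adjunction,
\[
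a\wedge\Diamond b=0\quad\text{iff}\quad\past a\wedge b=0.
\]
In particular, $xRy$ iff $y\leq\past x$. Hence, for an atom $x$, we have $x\leq\Diamond b$ iff $\past x\wedge b\neq0$, iff $xRy$ for some atom $y\leq b$. Symmetrically, for an atom $y$, we have $y\leq\past b$ iff $b\wedge\Diamond y\neq0$, iff $xRy$ for some atom $x\leq b$. So $\Diamond$ and $\past$ are represented by $R^{-1}[\cdot]$ and $R[\cdot]$.

As to item 2, by \cite{MT} every Heyting algebra is isomorphic to the kernel of a modal algebra $\A$ satisfying $\Box a\leq a$ and $\Box a\leq\Box\Box a$, where $\alpha\to\beta=\Box(\neg\alpha\vee\beta)$. Take $\B\cong(W,R,\mathcal{S})$ as in item 1. The kernel is defined by an equation and its Heyting operations are given by terms. So $\A\ext\B$ implies $K_\A\ext K_\B$ as Heyting algebras.

For atoms $x,z$, we have $x\leq\Diamond x$ and $\Diamond\Diamond z\leq\Diamond z$, so $R$ is a preorder. Then $K_\B$ consists of the $R$-upsets in $\mathcal{S}$. These include $R[\{x\}]$, $W\setminus R^{-1}[\{x\}]$, $W\setminus R^{-1}[U\setminus V]$ and $R[U\setminus V]$, for $x\in W$ and $U,V\in K_\B$. Identifying the points which are related in both directions gives the required frame.
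\end{proof}

\section{Hilbert-style presentation of the expanded logics}\label{sec:calculi}

From now on, $L$ is a logic of one of the following kinds:
\begin{enumerate}
\item[(m)] a normal modal logic containing $\wK$;
\item[(i)] an intermediate logic;
\item[(l)] an axiomatic extension of intuitionistic or classical propositional linear logic with $\oc$.
\end{enumerate}
An {\em $L$-algebra} is an algebra of the corresponding kind in which every theorem of $L$ is true under every valuation. Here a formula is {\em true} if its value is above $1$. We write $\Gamma\vdash_L\varphi$ for derivability from assumptions, where all the rules of $L$ except substitution may be applied to the assumptions. By the Lindenbaum--Tarski construction, if $\Gamma\nvdash_L\varphi$, then some valuation in some $L$-algebra makes $\Gamma$ true and $\varphi$ not true.

The logic $L^+$ is obtained by adding one connective, with the rules below. Double lines mean that a rule applies in both directions.
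\begin{center}
\begin{tabular}{c@{\qquad\quad}c@{\qquad\quad}c}
(m)&(i)&(l)\\[4pt]
$\begin{array}{c}\varphi\to\Box\psi\\\hline\hline\past\varphi\to\psi\end{array}$&
$\begin{array}{c}\varphi\to\psi\vee\chi\\\hline\hline(\varphi-\psi)\to\chi\end{array}$&
$\begin{array}{c}\oc\varphi\multimap\oc\psi\vee\oc\chi\\\hline\hline(\varphi-\psi)\multimap\oc\chi\end{array}$
\end{tabular}
\end{center}
In case (l) we also add the axiom $(\varphi-\psi)\multimap\oc(\varphi-\psi)$, which assigns the new formulas to the kernel type. In every case, {\em all the axioms and rules of $L$ apply to all formulas of the larger language}. In case (m), $L^+$ is the minimal tense extension of $L$, and in case (i) it is the bi-intuitionistic extension. In case (l), the new connective is the coimplication of the kernel, which occurs as a structural connective in the calculi of \cite{GP}.

In case (m), we also consider the {\em hybrid tense language}. Besides $\past$, it has nominals, which are interpreted as singletons, satisfaction operators $@_i$, the global modality and the difference modality. A {\em hybrid calculus over $L$} is any calculus in this language such that:
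\begin{enumerate}
\item[H1.] each axiom is a substitution instance of a theorem of $L$, or is valid on all two-way discrete frames;
\item[H2.] each rule preserves validity on each two-way discrete frame.
\end{enumerate}
Since every point can be named, H2 admits the usual rules with fresh nominals \cite{tenCate}: from $i\to\varphi$ infer $\varphi$, if $i$ does not occur in $\varphi$; and from $@_i\Diamond j\to @_j\varphi$ infer $@_i\Box\varphi$, if $j\neq i$ and $j$ does not occur in $\varphi$.

\section{Properties}\label{sec:properties}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}\
\begin{enumerate}
\item Let $\B$ be an $L$-algebra as in the conclusion of Theorem \ref{thm:main} or Corollary \ref{cor:coimp}, according to the kind of $L$. Then $\B$ has an expansion in which, under every valuation, the axioms of $L^+$ are true and its rules preserve truth.
\item Every theorem of a hybrid calculus over $L$ is valid on every two-way discrete frame which validates $L$.
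\end{enumerate}
\end{lemma}
\begin{proof}
As to item 1, interpret $\past$ as the left adjoint of $\Box$ in case (m). Interpret $a-b$ as the least $c$ with $a\leq b\vee c$ in case (i), and as the least open $\gamma$ with $\oc a\leq\oc b\vee\gamma$ in case (l). The new rules and the new axiom express these definitions. Every formula of the larger language has a value in $\B$, and $\B$ is an $L$-algebra. So the axioms and rules of $L$ are sound for all these formulas.

As to item 2, the satisfaction operators, the global modality and the difference modality only take as values $\varnothing$, $W$ and complements of singletons. Hence every formula of the hybrid tense language has its value in $\mathcal{S}$. So all substitution instances of theorems of $L$ are valid, and the claim follows from H1 and H2.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:completeness}\
\begin{enumerate}
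\item Let $L$ be a normal modal logic containing $\wK$. Every $L$-consistent set of formulas holds at some point of a model on a two-way discrete frame validating $L$. In particular, $L$ is the logic of its atomic, completely additive algebras in which $\Box$ has a left adjoint.
\item Let $L$ be an intermediate logic. If $\Gamma\nvdash_L\varphi$, then at some point of a model on an intuitionistic two-way discrete frame validating $L$, all of $\Gamma$ holds and $\varphi$ fails.
\end{enumerate}
\end{theorem}
\begin{proof}
As to item 1, let $\A$ be the Lindenbaum--Tarski algebra of $L$, with its canonical valuation, and let $\Gamma$ be $L$-consistent. Every finite meet of values of members of $\Gamma$ is nonzero. By Fact \ref{fact}.1, these values have a nonzero lower bound $g$ in an elementary extension $\A^*$. Apply Corollary \ref{cor:frames}.1 to $\A^*$. The resulting frame validates $L$, since its algebra satisfies the identities of $\A$, and $\Gamma$ holds at any point of $g$.

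As to item 2, take a valuation in an $L$-algebra which makes $\Gamma$ true and $\varphi$ not true. Apply Corollary \ref{cor:frames}.2, and take a point outside the value of $\varphi$.
\end{proof}

\subsection{Conservativity}

\begin{theorem}\label{thm:conservativity}
Let $L$ be a normal modal logic containing $\wK$, an intermediate logic, or an axiomatic extension of intuitionistic or classical linear logic with $\oc$. For all $\Gamma$ and $\varphi$ in the language of $L$,
\[
\Gamma\vdash_{L^+}\varphi\quad\text{iff}\quad\Gamma\vdash_L\varphi.
\]
In the modal case, moreover, every formula in the language of $L$ which is a theorem of a hybrid calculus over $L$ is a theorem of $L$.
\end{theorem}
\begin{proof}
Only the implication from left to right needs proof. Let $\Gamma\nvdash_L\varphi$, and take a valuation in an $L$-algebra $\A$ which makes $\Gamma$ true and $\varphi$ not true. Let $\B$ be the existential extension of $\A$ given by Theorem \ref{thm:main} or Corollary \ref{cor:coimp}. Since $\A$ and $\B$ satisfy the same identities, $\B$ is an $L$-algebra. Since $\A$ is a subalgebra of $\B$, the values of $\Gamma$ and $\varphi$ are unchanged. By Lemma \ref{lem:sound}.1, $\Gamma\nvdash_{L^+}\varphi$.

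The last statement follows from Theorem \ref{thm:completeness}.1 and Lemma \ref{lem:sound}.2.
\end{proof}

\subsection{The threshold of transitivity}

A normal modal logic is {\em $n$-transitive} if it contains $p\wedge\Box p\wedge\dots\wedge\Box^np\to\Box^{n+1}p$. The $1$-transitive logics are the extensions of $\wK$, and they include the $0$-transitive ones. The counterexample in the next proof is not new: it is van Benthem's \cite{vB}, as analysed in \cite{HL}. We include the verification in order to locate it in this hierarchy.

\begin{proposition}\label{prop:threshold}
The minimal tense extension of every $n$-transitive logic is conservative if and only if $n\leq1$.
\end{proposition}
\begin{proof}
For $n\leq1$, apply Theorem \ref{thm:conservativity}. For the converse, let $W:=\N\cup\{\infty,r\}$ and
\[
R:=\{(r,\infty),(\infty,\infty)\}\cup\{(\infty,k)\mid k\in\N\}\cup\{(k,m)\mid k,m\in\N,\ m<k\}.
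\]
Call $X\subseteq W$ admissible if either $X\cap\N$ is finite and $\infty\notin X$, or $X\cap\N$ is cofinite and $\infty\in X$. The admissible sets form a field. It is closed under $R^{-1}[\cdot]$: if $X$ meets $\N$, then $R^{-1}[X]$ contains $\infty$ and almost all of $\N$, and otherwise $R^{-1}[X]=\varnothing$. Let $L$ be the logic of this general frame. Any point reachable from another is reachable in at most two steps, so $L$ is $n$-transitive for all $n\geq2$.

Put $\sigma:=\Box\Diamond\top$. This formula holds exactly at $0$ and $r$, so $\sigma\to\Box\bot$ fails at $r$. On the other hand, $L$ contains
\[
\sigma\to\Box\big(\Box(\Box p\to p)\to p\big).
\]
Indeed, $0$ has no successors, and the only successor of $r$ is $\infty$. If $\Box(\Box p\to p)$ holds at $\infty$, then $p$ holds throughout $\N$ by induction, and so at $\infty$ by admissibility.

In the minimal tense extension of $L$, put $\tau:=\past\sigma$. Substituting $\neg\tau$ for $p$ and applying the rule for $\past$ gives $\tau\to\Diamond(\tau\wedge\Box\neg\tau)$. This implies $\tau\to\Diamond\tau$, so $\tau\wedge\Box\neg\tau$ is refutable, and hence so is $\tau$. Applying the rule again gives $\sigma\to\Box\bot$.
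\end{proof}

\section{Other connectives defined as least solutions}\label{sec:further}

Theorem \ref{thm:minima} is not specific to the adjoints considered so far. We give three more instances. In each of them the new operation is added to an existential extension. Hence the corresponding connective is conservative over all axiomatic extensions of the base logic, by the proof of Theorem \ref{thm:conservativity}.

\begin{proposition}\
\begin{enumerate}
\item Every Heyting algebra has an existential extension in which, for each $a$, there is a least $b$ such that $a\leq b$ and $b\to a=a$.
\item Let $\A$ be a Heyting algebra with an operation $\Box$ which preserves $\wedge$ and $1$ and satisfies $\Box a\leq\Box\Box a$. Then $\Box$ has a left adjoint in some existential extension of $\A$.
\item Every modal algebra satisfying $\Box a\leq\Box\Box a$ has an existential extension in which, for each finite nonempty set $G$, there is a greatest $x$ such that $x\leq\bigwedge_{g\in G}\Diamond(g\wedge x)$.
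\end{enumerate}
\end{proposition}
\begin{proof}
In each case we work in an existential extension with definable minima.

As to item 1, the elements $b$ in question are the dense elements of the Heyting algebra $[a,1]$. They form a filter, and hence a definable subsemilattice.

As to item 2, the proof of Proposition \ref{prop:examples} shows that $\Box^+$, $\wedge$ and $1$ form an exponential. Given $a$, let $\eps$ be the least open element such that $a\leq\Box\eps$. If $a\leq\Box w$, then $a\leq\Box w\wedge\Box\Box w=\Box\Box^+w$. So $\eps\leq\Box^+w\leq w$.

As to item 3, the map $f(y):=\bigvee_{g\in G}\Box(\neg g\vee y)$ is monotone. Its values are open, since each $\Box b$ is open and open elements are closed under finite joins. The open $\alpha$ with $f(\alpha)\leq\alpha$ form a definable subsemilattice. Let $\eps$ be its least element. If $f(b)\leq b$, then $f(b)$ belongs to this subsemilattice, so $\eps\leq f(b)\leq b$. Thus $\eps$ is the least of all prefixed points of $f$, and $\neg\eps$ is the required element.
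\end{proof}

The operation in item 1 is the modality of $\mathbf{KM}$, so this item recovers Kuznetsov's theorem \cite{Kuznetsov,JK}. Item 2 applies to all extensions of the intuitionistic $\mathbf{K4}$ in the language with $\Box$. The operation in item 3 is the {\em tangle} modality \cite{GH}. By Theorem \ref{thm:main}, it can be added together with the tense adjoint and with atoms.

\section{Conclusions}\label{sec:conclusions}

\paragraph{Results.} Coimplication is conservative over every intermediate logic, and the tense and hybrid apparatus is conservative over every weakly transitive modal logic. Kernel coimplication is conservative over every axiomatic extension of linear logic. Since the underlying embeddings preserve all universal sentences, they apply equally to classes of algebras axiomatized by rules, with one or several conclusions.

\paragraph{The role of lattice completeness.} Consider the completeness notions obtained by combining the properties $\mathcal{C}$, $\mathcal{A}$, $\mathcal{V}$ and $\mathcal{T}$ of Section \ref{sec:precursors}. By Theorem \ref{thm:completeness}, every combination which omits $\mathcal{C}$ holds for all weakly transitive logics. By \cite{Litak04}, every combination which includes $\mathcal{C}$ fails for some extension of $\mathbf{S4}$. So, among these four properties, lattice completeness is the only source of incompleteness for transitive logics.

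\paragraph{Further directions.} Our proofs use compactness, and give no explicit bound on the cost of eliminating adjoints from a derivation. Such a bound would be of interest. Two further questions concern the scope of the method. One is whether Theorem \ref{thm:conservativity} holds for all logics containing $\Box p\to\Box^np$, for a fixed $n\geq3$. The other is which further first-order definable operations on subsets can be required of the frames in Theorem \ref{thm:completeness}.

\appendix

\section{Background on existential extensions}\label{app}

The material in this appendix is standard; see \cite{Hodges}. The relation $\A\ext\B$ is also expressed by saying that $\A$ is existentially closed in $\B$.

\begin{fact}\label{fact}\
\begin{enumerate}
\item Let $\Sigma(y)$ be a set of formulas with parameters in $\A$, every finite subset of which is satisfied by some element of $\A$. Then $\Sigma(y)$ is satisfied by an element of some elementary extension of $\A$.
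\item If $\A\subseteq\B\subseteq\A^*$ are subalgebras and $\A^*$ is an elementary extension of $\A$, then $\A\ext\B$.
\item If $\A\ext\B$, then every Boolean combination of universal sentences with parameters in $\A$ has the same truth value in $\A$ and in $\B$.
\item The relation $\ext$ is transitive, and the union of a chain ordered by $\ext$ is an existential extension of each member of the chain.
\end{enumerate}
\end{fact}
\begin{proof}
Item 1 is the compactness theorem applied to the elementary diagram of $\A$. Items 2 and 3 hold because universal sentences pass to subalgebras containing their parameters. Transitivity is immediate. For the union of a chain, a counterexample to a universal sentence consists of finitely many elements, and so lies in some member of the chain.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $\mathsf{V}$ be a variety, and let $\mathcal{R}$ be a set of formulas $\rho(\bar x,y)$, each a Boolean combination of universal formulas. Suppose that for all $\A\in\mathsf{V}$, $\rho\in\mathcal{R}$ and $\bar a\in\A$, some existential extension of $\A$ satisfies $\exists y\,\rho(\bar a,y)$. Then every $\A\in\mathsf{V}$ has an existential extension which satisfies $\forall\bar x\exists y\,\rho(\bar x,y)$ for all $\rho\in\mathcal{R}$.
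\end{lemma}
\begin{proof}
Existential extensions of members of $\mathsf{V}$ belong to $\mathsf{V}$. Given $\A\in\mathsf{V}$, enumerate the pairs consisting of some $\rho\in\mathcal{R}$ and a matching tuple from $\A$ as $(\rho_i,\bar a_i)_{i<\lambda}$. Define a chain starting at $\A_0:=\A$ by taking unions at limits, and choosing $\A_{i+1}$ so that $\A_i\ext\A_{i+1}$ and $\A_{i+1}\models\exists y\,\rho_i(\bar a_i,y)$. By Fact \ref{fact}.4, the algebra $\A':=\A_\lambda$ is an existential extension of each $\A_i$. By Fact \ref{fact}.3, every witness chosen along the way remains a witness in $\A'$ and in its existential extensions.

Now let $\B$ be the union of the chain $\A\ext\A'\ext\A''\ext\cdots$. Every tuple of $\B$ lies in some member of this chain, and receives its witnesses in the next one. By Fact \ref{fact}.3 and \ref{fact}.4, they are witnesses in $\B$.
\end{proof}

\end{document}
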